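# Searching for targets on a planar model DNA: inter-segment hopping does not change the diffusion exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A protein bound to DNA can slide along it, or hop between two segments that touch in space. How much can hopping gain on a long chain? We model the DNA as a uniformly random self-avoiding walk of $L$ sites on the honeycomb lattice, and let $R$ be the ratio of the hopping and sliding probabilities. We prove that, from most starting sites, the mean time to travel a contour distance $a$ is of order $(1+R)a^2$. This holds for every $R\ge0$ and for all large $a$ up to $L$ divided by a power of $\log L$. The mean time to find a target at an end of the chain is $(1+R)L^2$ up to logarithmic factors, and the spectral dimension is 1.

## I. Introduction

The self-avoiding walk (SAW) is the standard model of a polymer in a good solvent. Two of its sites form a *bridge* if they are neighbours on the lattice but not along the chain. Whether bridges change the exponents of a random walk on the SAW has been discussed since the 1980s [2,3].

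Chowdhury [1] used this model for the search of a protein along DNA. His simulations, on square-lattice chains of 101 sites, showed that hopping across bridges shortens the search. They suggested that the best bias lies in the range $1\le R\le10$. A single chain length cannot show whether the gain, or the best bias, grows with $L$.

In this paper we answer these questions on the honeycomb lattice. To our knowledge, this is the first proof that a two-dimensional SAW with bridges has spectral dimension 1. The proof uses estimates from recent preprints [8–11], which we state precisely and do not reprove.

Section II gives the biological motivation and Section III reviews earlier work. Section IV defines the model. Section V states and proves the results, apart from one regularity estimate, which is proved in the Appendix.

## II. Biological motivation

Berg, Winter and von Hippel [4] distinguished sliding, inter-segment transfer and detachment as ways for a protein to reach its binding site. Sliding over a distance $a$ takes a time $a^2$, because the same sites are scanned repeatedly. Transfer could remove this redundancy, since one hop can skip a long loop. Whether it does so on a frozen conformation depends on how much of the chain lies in long closed loops. We estimate that quantity.

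## III. Brief review of earlier models

Kinetic models of transfer [5] prescribe the statistics of contacts or use scaling arguments. For the SAW itself, the early studies [2,3] are numerical or heuristic, and series expansions support a resistance linear in $L$. Duplantier's predicted contact exponents [6] imply that loops longer than $\ell$ cover a fraction $\ell^{-11/16}$ of the chain.

Rigorous work on the honeycomb lattice starts from the identity of Duminil-Copin and Smirnov [7]. The closest work to ours is the OpenAI series [8–11], which proves that the chain has diameter $L^{3/4+o(1)}$ and mass dimension $4/3$. These exponents do not by themselves exclude a shortcut at every scale, which would change the diffusion exponent.

We borrow several ideas.

- The renewal structure of strip crossings is Kesten's [12], and zigzags are taken from Duminil-Copin and Hammond [13].
- Controlling all subpaths by paying for each turn is the strategy of [11]; folds are also counted in [14]. The estimates stated in [11] lose a factor $L^{o(1)}$. We need a logarithmic loss and give a separate proof.
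- Translating a polygon until it touches another curve goes back to Madras [15], and sums of plane continua are studied in [16].
- The passage from resistances to random walks is standard [17].

The main new step is Lemma 4, which shows that very few translates of a polygon touch the chain without crossing it.

## IV. The model

The honeycomb lattice is the dual of the tiling by unit equilateral triangles. The chain $\omega=(\omega_1,\dots,\omega_L)$ is uniform among SAWs from a fixed vertex, and we name its sites by their indices. A bridge $(i,j)$ has *span* $j-i$ and *covers* the sites $i,\dots,j$. Each site other than $1$ and $L$ has at most one bridge.

Give contour bonds conductance $1$ and bridges conductance $2R$. The particle performs the random walk on this network, so at an interior site with a bridge it hops with probability $R/(1+R)$. This is the modified Mechanism II of [1]. Pure sliding is $R=0$, and unbiased hopping is $R=1/2$.

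For a particle started at $s$, let $T_s(a)$ be the mean time to reach $\{y:|y-s|\ge a\}$. Let $\tau_s$ be the mean time to reach $\{1,L\}$.

**Weights.** Put $x=(2+\sqrt2)^{-1/2}$. A path or polygon $\gamma$ with $|\gamma|$ sites has weight $w(\gamma)=x^{|\gamma|}$. The total weight $Z_n$ of $n$-site walks from a fixed vertex is at least $x$, by [7] and submultiplicativity.

A *port* is the midpoint of an edge. The horizontal lines of the tiling divide the plane into rows. In a strip of $t$ rows, a path from a fixed bottom port is a *crossing* if it ends at a top port, and an *arch* if it ends at another bottom port. Their total weights are $B_t$ and $A_t$. The positive constants $c,C$ may change from line to line.

We use the following results.

**(a)** [7] In a finite simply connected tiled domain, the paths from a given boundary port to the boundary satisfy $\sum w(\gamma)e^{3iW(\gamma)/8}=1$, where $W$ is the total turning.

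**(b)** [8] We have $\cos(3\pi/8)A_t+B_t=1$. The sequence $B_t$ is nonincreasing and $B_t\asymp t^{-1/4}$.

**(c)** [9, "Finite bridge estimates"] For large $t$, crossings of height $t$ satisfy $\sum|\gamma|w(\gamma)\le Ct^{13/12}$, and those with $|\gamma|\ge ct^{4/3}$ weigh at least $ct^{-1/4}$. For all $t$ and $y$, those of diameter above $y$ weigh at most $C(1+y)^{-1/4}$.

**(d)** [10, "Finite boundary and polygon estimates"] For large $r$, summing over polygons modulo translation,
$$\sum_{r\le\operatorname{diam}P<2r}w(P)|P|^2\le Cr^{2/3}(1+\log\log r).$$

**(e)** [11, "Full-box susceptibility"] The walks from a given vertex that stay in a box of side $H$ weigh at most $C(1+H)^C$.

**(f)** [18] The maximal operator over planar rectangles of any size and direction, with eccentricity at most $N\ge2$, has $L^2$ norm at most $C(\log N)^C$.

## V. Results and discussion

### A. Search times and loops

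**Theorem 1.** There is a constant $\kappa$ with the following property. For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for large $L$, with probability at least $1-e^{-c\log^2L}$, all but $\varepsilon L$ sites $s$ satisfy:

(i) For all $R\ge0$ and all integers $a$ with $1/c_\varepsilon\le a\le L/\log^\kappa L$,
$$c_\varepsilon(1+R)a^2\le T_s(a)\le2(1+R)a^2 .$$

(ii) For all $R\ge0$,
$$c_\varepsilon(1+R)\frac{L^2}{\log^{2\kappa}L}\le\tau_s\le\tfrac12(1+R)L^2 .$$

(iii) For $1\le t\le L^2/\log^{2\kappa}L$, the probability of being at $s$ after $2t$ steps is comparable to $t^{-1/2}$, with constants depending only on $\varepsilon$ and $R$.

Pure sliding gives $T_s(a)=a^2$. So in (i), hopping gains at most a constant factor, even if $R$ is tuned to the conformation. Any bias that beats sliding has $1+R\le1/c_\varepsilon$, independently of $L$ and $a$.

Theorem 1 follows from a statement about the conformation alone.

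**Theorem 2.** There is a constant $\kappa_0$ such that, for large $L$, the following hold with probability at least $1-e^{-c\log^2L}$.

(i) For all $\kappa_0\le\ell_0\le\ell_1$, the bridges with span in $[\ell_0,\ell_1]$ cover at most
$$L\exp\!\Big(-\frac{\log\ell_0}{(\log\log\ell_0)^{\kappa_0}}\Big)+\ell_1\log^{\kappa_0}L$$
sites.

(ii) For every $s$, at most $\log^2L$ bridges $(i,j)$ have $i\le s<j$.

### B. Regularity of the chain

Fix constants $c_1,C_1$, to be chosen in the Appendix. An *$h$-kink* is a path that

- has diameter at most $C_1h$ and width at least $c_1h$ in every direction;
- has between $c_1h^{4/3}$ and $C_1h^{4/3}$ sites;
- contains a bridge.

For large $r$ put $E=(\log r)^{31}$. An *$r$-defect* is a path with diameter in $[Eh,Eh+1)$ that contains no $h$-kink, for some integer $h\in[r^{1/4},r]$. A path or polygon is *clean* if it contains no $r$-defect.

**Proposition 3.** For large $r$, the $r$-defects starting at a given vertex weigh at most $e^{-\log^4r}$.

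We need three consequences. First, in a clean curve, every arc of diameter $u\in[r^{1/3},r]$ contains a $\lfloor u/2E\rfloor$-kink. Hence
$$\text{an arc of diameter }u\text{ has at least }c(u/E)^{4/3}\text{ sites.}\tag{1}$$

Second, by (e), the polygons of diameter below $2r$ that are not clean weigh at most $r^Ce^{-\log^4r}$.

Third, consider walks of at most $L$ sites from a fixed vertex. For large $r$,
$$\text{those with more than }L/r^3\text{ disjoint }r\text{-defects weigh at most }e^{-c\log^4L}.\tag{2}$$
To see this, put $k=\lfloor L/r^3\rfloor+1$. Cutting out $k$ defects leaves $k+1$ pieces, whose mean length is at most $r^3$. There are at most $r^{C(k+1)}$ lists of lengths. By (e), $Z_n\le C(n+1)^C$, so the inequality of arithmetic and geometric means bounds the weight of the pieces by $r^{C(k+1)}$ for each list. The total is at most $r^{C(k+1)}e^{-k\log^4r}$. Finally, $k\log^4r\ge c\log^4L$, because either $r\ge L^{1/6}$ or $k\ge\sqrt L$.

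### C. Sliding a loop against the chain

**Lemma 4.** Let $r$ be large. Let $P$ be a clean polygon with diameter in $[r,2r)$, and let $\Gamma$ be a clean path with diameter in $[r,r+1)$. Let $\mathcal T$ be the set of lattice translations $v$ for which $P+v$ meets $\Gamma$ but is a uniform limit of curves disjoint from $\Gamma$. Then
$$\#\mathcal T\le r^2\eta(r),\qquad \eta(r)=\exp\big(-\log r/(\log\log r)^{C}\big).$$

*Proof.* Write $X^\rho$ for the closed $\rho$-neighbourhood of a set $X$.

*Step 1: holes in $\mathcal T$.* Take arcs $\alpha\subset P$ and $\beta\subset\Gamma$, parametrised by $[0,1]$, with end-to-end vectors $p$ and $p'$. Put $F(s,t)=\beta(t)-\alpha(s)$. The image $\partial$ of the boundary of the square consists of two translates of $\beta$ and two of $-\alpha$. Let $\deg(v)$ be its winding number around $v\notin\partial$.

If $\deg(v)\ne0$, every curve close to $\alpha+v$ meets $\beta$. So $v\in\beta-\alpha$ and $v\notin\mathcal T$.

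Suppose $\det(p,p')\neq0$. Then $F$ induces a map of degree $\pm1$ from $\mathbb R^2/\mathbb Z^2$ to $\mathbb R^2/(p\mathbb Z+p'\mathbb Z)$. Thus $\sum_\lambda\deg(v+\lambda)=\pm1$ for almost every $v$, where $\lambda$ runs over $p\mathbb Z+p'\mathbb Z$. Hence $\{\deg\ne0\}$ has area at least $|\det(p,p')|$. Since $\deg$ is locally constant off $\partial$,
$$\operatorname{area}\big((\beta-\alpha)\setminus\mathcal T^\rho\big)\ge|\det(p,p')|-2\operatorname{area}\alpha^\rho-2\operatorname{area}\beta^\rho .\tag{3}$$

*Step 2: a hole near every point.* Let $v\in\mathcal T$ and $r^{1/2}\le u\le r/4$. We construct a rectangle $Q\ni v$, with sides between $cu/E$ and $3u$, such that
$$\operatorname{area}\big(Q\setminus\mathcal T^{u/E^5}\big)\ge c\operatorname{area}Q .\tag{4}$$

Choose arcs $\alpha\subset P$ and $\beta\subset\Gamma$ of diameter $u$ such that $\alpha+v$ meets $\beta$. Let $\Delta$ be the maximum of $|\det(p,p')|$ over chords $p$ of $\alpha$ and $p'$ of $\beta$. Both arcs contain an $h$-kink with $h=\lfloor u/2E\rfloor$, so $cu^2/E\le\Delta\le u^2$.

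Let $p_0$ and $p_0'$ be chords of $\alpha$ and $\beta$ of length $u$. For any chord $p$ of $\alpha$,
$$\det(p_0,p)\,p_0'=\det(p_0,p_0')\,p-\det(p,p_0')\,p_0 ,$$
which gives $|\det(p_0,p)|\le2\Delta$. Therefore $\beta-\alpha$ lies in a rectangle $Q$ with side $2u$ parallel to $p_0$ and other side $3\Delta/u$. It contains $v$ and has area $6\Delta$.

If $\operatorname{area}\alpha^h+\operatorname{area}\beta^h\le\Delta/4$, apply (3) with $\rho=h$ to subarcs that realise $\Delta$. This gives (4).

Otherwise, suppose that $\operatorname{area}\alpha^h>\Delta/8$; the other case is symmetric. Take an $h$-kink $\sigma\subset\beta$ and put $\rho=h/E^3$. By (1), $\sigma$ splits into at most $C(hE/\rho)^{4/3}$ arcs of diameter at most $\rho$. Hence $\operatorname{area}\sigma^\rho\le Ch^2E^{-2/3}$.

Choose a maximal $4C_1h$-separated set of points in $\alpha$. It has at least $c\Delta/h^2$ elements. From its $i$th point, follow $\alpha$ until the distance first equals $\delta h$, where $\delta=c_1/20$. Call this arc $\alpha_i$, and its end-to-end vector $p_i$.

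By the width of $\sigma$, some subarc of $\sigma$ has an end-to-end vector $p'$ with $|\det(p_i,p')|\ge c_1\delta h^2$. Then (3) shows that $(\sigma-\alpha_i)\setminus\mathcal T^\rho$ has area at least
$$c_1\delta h^2-2\pi(\delta h+\rho)^2-Ch^2E^{-2/3}\ge ch^2 .$$
The sets $\sigma-\alpha_i$ are disjoint and lie in $Q$. Summing over $i$ proves (4).

*Step 3: iteration.* Put $d_j=rE^{-6j}$ and $U_j=\mathcal T^{d_j}$. Apply Step 2 with $u=d_j/4$. Each rectangle $Q$ lies in $U_j$, and $U_j\setminus U_{j+1}$ fills a fixed fraction of it.

Every point of $U_{j+1}$ lies in the concentric triple of such a rectangle. So the maximal function of the indicator of $U_j\setminus U_{j+1}$, taken over rectangles of eccentricity at most $CE$, is at least $c$ on $U_{j+1}$. By (f),
$$\operatorname{area}U_{j+1}\le C(\log E)^C\,(\operatorname{area}U_j-\operatorname{area}U_{j+1}).$$

Each step therefore reduces the area by a factor $1-c(\log E)^{-C}$. We can take $J=\lfloor\log r/(13\log E)\rfloor$ steps. Since $\operatorname{area}U_0\le Cr^2$ and $\#\mathcal T\le C\operatorname{area}U_J$, the lemma follows. ∎

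### D. Counting loops

*Proof of Theorem 2(i).* A bridge $(i,j)$ closes the polygon $\omega_i,\dots,\omega_j$. For dyadic $r$ and $\ell$, its *class* is $(r,\ell)$ if this polygon has diameter in $[r,2r)$ and length in $[\ell,2\ell)$. A nonempty class has $cr\le\ell\le Cr^2$. Fix a class with $r$ large.

For a walk $\gamma$ of at most $L$ sites, let $\Lambda(\gamma)$ be the total weight of placed polygons of this class that meet $\gamma$ in exactly one edge. Always $\Lambda(\gamma)\le L^C$. We claim that if $\gamma$ has at most $L/r^3$ disjoint $r$-defects, then
$$\Lambda(\gamma)\le\Lambda:=(\log r)^C\Big[\big(\eta(r)+r^{-1}\big)\frac L\ell+1\Big].\tag{5}$$

A polygon $P$ has at most $|P|L$ placements. So polygons that are not clean contribute at most $Lr^Ce^{-\log^4r}$, which is absorbed in (5).

Now let $P$ be clean. Cut $\gamma$ into consecutive disjoint paths with diameter in $[r,r+1)$, and one remainder. By (1), at most $CL(E/r)^{4/3}$ of these paths are clean. At most $L/r^3$ are not.

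At most $Cr^2$ placements meet the remainder, meet a given unclean path, or contain or surround an endpoint of $\gamma$. For any other placement, $\gamma$ lies outside $P+v$ apart from the shared edge. Pushing that edge slightly inwards separates the two curves, so Lemma 4 applies. The number of placements is thus at most
$$Cr^2\big[\eta(r)L(E/r)^{4/3}+Lr^{-3}+1\big].$$

By (d) and (1), the clean polygons of the class weigh at most $(\log r)^C\min(r^{-2/3}/\ell,\ r^{-2})$. Multiplying the two bounds gives (5).

Let $N$ be the largest number of bridges of the class that cover disjoint sets of sites. Put $M=\lceil\log^2L\rceil$. Choose $M$ such bridges and replace each loop by its bridge. This leaves a walk $\gamma$ and $M$ placed polygons, each meeting $\gamma$ in exactly one edge. These data determine $\omega$, and
$$w(\omega)=w(\gamma)\prod x^{-2}w(P).$$
By (e), (2) and (5),
$$Z_L\,\mathbb E\binom NM\le\sum_\gamma w(\gamma)\frac{(x^{-2}\Lambda(\gamma))^M}{M!}\le L^C\frac{(x^{-2}\Lambda)^M}{M!}+L^{CM}e^{-c\log^4L}.$$

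For $n\ge2M$ we have $\binom nM\ge(n/2)^M/M!$. Markov's inequality now gives $N\le C(\Lambda+M)$, except with probability $e^{-c\log^2L}$. There are $O(\log^2L)$ classes, so this holds for all of them together.

Every loop of the class meets a member of a maximal disjoint family. So the class covers at most $6\ell N$ sites, and
$$6\ell N\le(\log r)^C\big(\eta(r)+r^{-1}\big)L+\ell\log^CL .$$
For each $r$ there are $O(\log r)$ values of $\ell$. Summing over $r\ge c\sqrt{\ell_0}$ and $\ell\le\ell_1+1$ proves (i). ∎

*Proof of Theorem 2(ii).* Suppose that $k\ge\log^2L$ bridges join $\alpha=(\omega_1,\dots,\omega_s)$ to $\beta=(\omega_{s+1},\dots,\omega_L)$. Select $k'=\lceil ck\rceil$ hexagonal faces that each contain such a bridge, contain no endpoint of $\alpha$ or $\beta$, and are at mutual distance at least 10.

On such a face, each component of $\alpha$ or $\beta$ has at least two sites. A face has six sites, so one of the two walks meets it in a single arc. Replace that arc by the complementary arc of the face. The modified walk is self-avoiding, its weight changes by a factor at least $x^4$, and it now meets the other walk on that face.

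Do this on any $j$ of the selected faces. The intersections of the resulting pair form $j$ separate clusters, so the pair has at most $6^j$ preimages. By (e), all resulting pairs together weigh at most $L^C$. The original chains therefore weigh at most
$$L^C(6/x^4)^j\Big/\binom{k'}j .$$
For $j=\lfloor x^4k'/12\rfloor$ this is at most $L^C2^{-j}$. Sum over $s$ and $k$, and divide by $Z_L$. ∎

### E. From loops to search times

*Proof of Theorem 1.* Put $\ell_1=L/\log^{\kappa_0+1}L$, and choose a large constant $\ell_0=\ell_0(\varepsilon)$. Call a bridge *long* if its span exceeds $\ell_1$ or it touches an end of the chain. Call any other bridge *short* if its span is below $\ell_0$, and *medium* otherwise.

By Theorem 2, the set $D$ covered by medium bridges has at most $\varepsilon L/200$ sites, and there are $O(\log^{\kappa_0+3}L)$ long bridges.

Next fix a large $r=r(\varepsilon)$. Cut the chain into segments of $n_0=\lceil Cr^2\rceil$ sites, so that each has diameter at least $r$. A clean segment contains a kink, and hence a bridge. By (2), the set $D'$ of sites outside clean segments has at most $\varepsilon L/200$ elements.

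Put $a_*=L/\log^{\kappa_0+4}L$. By the one-dimensional maximal inequality, all but $\varepsilon L$ sites $s$ have two properties:

- For every $a\ge1$, the window $[s-a,s+a]$ contains at most $a/4$ sites of $D\cup D'$.
- The window $[s-a_*,s+a_*]$ contains no end of the chain and no endpoint of a long bridge.

Fix such an $s$, and let $8\ell_0\le a\le a_*$.

Let $g(y)$ count the sites up to $y$ that are not in $D$. It takes equal values at the two ends of a medium bridge. For each short bridge $(i,j)$, change its value at $j$ to $g(i)$, and call the result $\tilde g$. Interior sites have at most one bridge, so $\tilde g$ is constant across every short or medium bridge. Also $|\tilde g-g|\le\ell_0$.

The function
$$f(y)=\big(1-4|\tilde g(y)-\tilde g(s)|/a\big)_+$$
equals 1 at $s$, vanishes for $|y-s|\ge a$, and is constant across *every* bridge. Its Dirichlet energy therefore satisfies $\mathcal E(f)\le C\ell_0^2/a$, whatever the value of $R$. By Dirichlet's principle and comparison with the contour, the resistance $\Omega$ from $s$ to $\{|y-s|\ge a\}$ obeys
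$$ca/\ell_0^2\le\Omega\le a/2 .$$

Let $\pi(y)$ be the total conductance at $y$. Let $V$ be the voltage of the unit current from $s$ to this set, which is grounded. Then $T_s(a)=\sum_y\pi(y)V(y)$. The bounds $V\le\Omega$ and $\pi\le2+2R$ give the upper bound in (i).

The voltage changes by at most 1 along a contour bond, so $V\ge\Omega/2$ within distance $\Omega/2$ of $s$. For large $a$, this window contains at least $c\Omega/n_0$ sites with a bridge. Each has $\pi=2+2R$. This gives the lower bound in (i).

For (ii), use $\tau_s\ge T_s(\lfloor a_*\rfloor)$. The upper bound follows as before, since the resistance from $s$ to $\{1,L\}$ is at most $L/4$.

For (iii), let $P_t$ be the probability of being at $s$ after $t$ steps, and put $\theta=1-a^{-2}$. Then
$$\frac1{\pi(s)}\sum_t\theta^tP_t=\max_\phi\frac{\phi(s)^2}{\theta\,\mathcal E(\phi)+a^{-2}\sum_y\pi(y)\phi(y)^2}.$$
Taking $\phi=f$ shows that this is at least $ca$. Averaging $\phi(s)^2\le2\phi(y)^2+2|y-s|\mathcal E(\phi)$ over $|y-s|\le a$ shows that it is at most $Ca$. Here the constants depend on $\varepsilon$ and $R$.

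The network is bipartite, so $P_t=0$ for odd $t$, and $P_{2t}$ is nonincreasing. The upper bound therefore gives $P_{2t}\le Ct^{-1/2}$. The lower bound then gives $ca\le C\sqrt t+a^2P_{2t}$. Taking $a$ to be a large multiple of $\sqrt t$ proves (iii), with $\kappa=\kappa_0+5$. ∎

## VI. Summary and conclusion

On a frozen planar chain, long loops cover too few sites to change the nature of the search. Motion along the contour remains diffusive for every hopping bias, and the spectral dimension is 1. A large bias costs a factor of order $R$, which is the trapping effect seen in the simulations of [1]. Over distances up to $L/\log^\kappa L$, both the gain from hopping and the best bias are bounded independently of $L$.

Our results concern the honeycomb lattice and most starting sites. They do not cover the square lattice, the single midpoint start used in [1], or detachment. They do not locate the optimal $R$. Removing the logarithms from Theorem 1(ii), and reaching the predicted decay $\ell_0^{-11/16}$ in Theorem 2, remain open.

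## Appendix: Proof of Proposition 3

### 1. Blocks

Cut a crossing at every horizontal line that it crosses exactly once, and call the pieces *blocks*. Since $B_t\le1$ and $\sum B_t=\infty$, the weights of the blocks sum to 1 [12]. Let $X_k$ be the concatenation of $k$ independent blocks with this law. The weight of a crossing with $k$ blocks is the probability that $X_k$ equals it.

Let $b_t(z)$ be the weight of crossings of height $t$ that end at the port $z$. For $y,t\ge1$,
$$\mathbb E\min(1,\operatorname{diam}X_1/y)\le Cy^{-3/4},\tag{A1}$$
$$\mathbb P(\text{height of }X_k\le y)\le2\exp(-cky^{-3/4}),\tag{A2}$$
$$b_t(z)\le C(B_t-B_{t+1}).\tag{A3}$$

For (A1), let $p=\mathbb P(\operatorname{diam}X_1>y)$. Crossings of diameter at most $y$ weigh at most $\sum_k(1-p)^k=1/p$. By (b) and (c), those of height at most a small multiple of $y$ already weigh at least $cy^{3/4}$. So $p\le Cy^{-3/4}$, and integration gives (A1).

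For (A2), the expected number of $k$ with $X_k$ of height at most $y$ is $\sum_{t\le y}B_t\le Cy^{3/4}$. So a group of $\lceil2Cy^{3/4}\rceil$ blocks has height above $y$ with probability at least $1/2$. Disjoint groups are independent.

For (A3), enlarge the strip by the triangle standing on $z$ and all triangles to its right in row $t+1$. Apply (a) with distant lateral walls. The weight reaching these walls tends to zero, by (a) and (b) for the strip of $t+1$ rows.

Now take imaginary parts. Exits through the horizontal upper boundary have $W=0$ and contribute nothing. Left and right arches of the original strip cancel by symmetry, and the additional arches weigh at most $A_{t+1}-A_t$. Exits through the slanted side of the step have $W=\pi/3$ and weigh at least $x\,b_t(z)$. Together with (b), this gives (A3).

**Kinks in a string of blocks.** For large $h$, call a crossing *nice* if

- its height is in $[h,2h]$ and its horizontal displacement is at least $\delta h$ in absolute value;
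- its diameter is at most $C_2h$ and it has at most $C_2h^{3/4}$ blocks;
- its length is between $ch^{4/3}$ and $C_2h^{4/3}$.

By (c), the crossings with the required height and the lower bound on length weigh at least $ch^{3/4}$. By (A3), (c) and (A2), the other conditions remove at most half of this when $\delta$ is small and $C_2$ is large. By symmetry, half of the nice weight goes to the right.

Concatenate a nice crossing to the right, a nice crossing to the left, and a fixed crossing that runs round five sides of a hexagon. The displacements of the first two span a parallelogram of area at least $\delta h^2$. So the result is an $h$-kink, for suitable $c_1$ and $C_1$.

The expected number of ways in which a string of blocks begins with such a concatenation is at least $ch^{3/2}$. That number never exceeds $C_2^2h^{3/2}$. So each group of $\lceil3C_2h^{3/4}\rceil$ blocks contains an $h$-kink with probability at least $c$, and
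$$\mathbb P(X_K\text{ contains no }h\text{-kink})\le C\exp(-cKh^{-3/4}).\tag{A4}$$

### 2. The cost of a turn

Let $X$ and $Y$ be independent strings of blocks from the same port. Call $X_m$ and $Y_n$ *compatible* if they share only their first vertex and $Y_n$ never returns to the height of that vertex. Let $q_k$ be the probability that $X_k$ and $Y_k$ are compatible, with $q_0=1$. The sequence $q_k$ is nonincreasing. Put $S(K)=\sum_{k<K}q_k$.

**Lemma 5.** For $K\ge2$, $S(K)\le C\log^9K$.

*Proof.* For large $k$ put
$$\lambda=\log k,\qquad H=(k\lambda^2)^{4/3},\qquad s=k^{4/3}/\lambda^3 .$$
We have
$$k^2q_{3k}\le\sum_{2k<m,n\le3k}\mathbb P(X_m,Y_n\text{ compatible}).$$
We split this sum into three parts.

*Large diameter.* If a string has diameter above $H$, then its blocks $\zeta_i$ satisfy $\sum_i\min(1,\operatorname{diam}\zeta_i/H)\ge1$. Compatibility of the first $\min(i-1,2k)$ blocks of both strings is independent of $\zeta_i$. By (A1), this part is at most
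$$Ck^2S(k)H^{-3/4}=CkS(k)/\lambda^2 .$$

For the other two parts, suppose that $X_m$ has height $t$ and $Y_n$ has height at least $t$. The opposite case is the same. Extend $Y_n$ upwards by one row in a fixed way. Let $z$ be the final port of $X_m$, and let $z_0$ be the port where $Y_n$ first reaches the line at height $t$.

After $z_0$, the extended string may make excursions below this line. Let $G$ be the set of ports on the line that lie in none of the closed intervals spanned by the two ends of such an excursion. Since $X_m$ separates the strip, $z\in G$. Define the *rank* of $z$ as the number of ports of $G$ between $z_0$ (excluded) and $z$ (included).

*Rank at most $s$.* Condition on $Y_n$ and $X_k$, which are compatible with probability at most $q_k$. On each line, only $2s$ ports are then available for $z$. Put $y=(k/\lambda^2)^{4/3}$. By (A2) and (A3), the conditional probabilities, summed over $m$, are at most
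$$2ke^{-c\lambda^2}+Cs\sum_{t'>y}(B_{t'}-B_{t'+1})\le Ck/\lambda^2 .$$
Since $kq_k\le S(k)$, this part is also at most $CkS(k)/\lambda^2$.

*Rank above $s$ and diameters at most $H$.* By reflection, assume that $z$ is to the right of $z_0$. Join the two strings into one path, running from the top of the extended $Y_n$ down to the shared vertex and up to $z$. This path determines the pair up to a bounded number of choices, because the shared vertex is its first or last lowest vertex. Let $j\ge1$ be the number of rows between its starting port and the line through $z$.

For each port counted by the rank, let $b$ be the left end of the tiling edge through it. Then $b$ separates $z_0$ from $z$, and does not separate the ends of any excursion.

Build a surface as follows. Take a large convex tiled domain with the starting port on its top side, and cut it along the line through $z$. Keep the upper part and take *two copies* of the lower part. Glue the first copy along the cut to the left of $b$, and the second to the right of $b$.

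The surface is a disc, flat at its interior vertices, with a boundary angle $3\pi$ at $b$. The proof of (a) in [7] applies unchanged. It uses only that a simple loop turns by $\pm2\pi$ and does not surround the starting port.

Follow the boundary counterclockwise from the starting port. Its direction turns monotonically through $2\pi$, turns back by $2\pi$ at $b$, and turns monotonically through $2\pi$ again. Hence every exit has $|W|\le\pi$, and all terms in the real part of (a) are positive.

As the domain grows, the arches in the upper part contribute $1-B_j$ to that real part. So the paths ending on the free upper edge of the first copy weigh at most $CB_j$ in the limit.

Our joined path lifts to one of these paths. Each excursion lifts to the copy on its side of $b$, and the final piece, from $z_0$ to $z$, lifts to the first copy. Every pair is counted for more than $s$ values of $b$, all within $3H$ of the starting port. This part is therefore at most
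$$\frac{CH}s\sum_{j\le2H}B_j\le\frac{CH^{7/4}}s\le Ck\lambda^8 .$$

Combining the three parts,
$$q_{3k}\le C\frac{\log^8k}k+\frac{CS(k)}{k\log^2k}.$$
Sum over $k_0\le k\le K/3$, where $k_0$ is a large constant, and use monotonicity. This gives $S(K)\le C\log^9K+S(K)/2$. ∎

### 3. Defects

Fix $h\in[r^{1/4},r]$ and put
$$m=\lceil\log^5r\rceil,\qquad K=\lceil mh^{3/4}\rceil,\qquad h'=\lceil h\log^{20}r\rceil .$$
A defect at scale $h$ contains a crossing of height at least $4m^2h'$ in one of the lattice directions. We call that direction upward and measure heights in rows. By (e), whenever we extract a subpath from a defect, the two remaining pieces cost a factor at most $r^C$.

By (A4), the defects that contain a crossing with $K$ blocks weigh at most $r^Ce^{-cm}$. Assume from now on that every crossing in the defect has fewer than $K$ blocks.

An *alternating path* is a path divided into crossings that go alternately up and down. Consecutive crossings share their extreme vertex, and the later one never returns to its height. If the crossings have heights $t_i$, give the divided path the *score* $\prod_i\min(1,t_i/h')$.

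**Claim.** The alternating subpaths of the defect with $2m-1$ crossings have total score at least $2^{-m}$.

Follow the tall crossing until it first falls $h'$ below its running maximum, and cut at the last vertex attaining that maximum. From there, continue until it first rises $h'$ above its running minimum, and cut at the last vertex attaining that minimum. Repeat.

This divides the crossing into an alternating path whose pieces have height at least $h'$. No ascending piece contains a descent of $h'$ or more. If there are at least $2m-1$ pieces, the first $2m-1$ have score 1, and the claim holds.

Otherwise, some ascending piece $\beta$ has height at least $4mh'$. Take any line that $\beta$ crosses more than once. Let $v'$ be the last lowest vertex after $\beta$ first passes the line, and let $v$ be the last highest vertex before $v'$. The part from $v$ to $v'$ is a descending crossing that spans the line. Everything before $v$ is no higher than $v$, and everything after $v'$ is higher than $v'$.

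Choose $m$ windows of $h'$ consecutive lines, separated by gaps of $h'$ lines. Since $K\le h'/2$, there are at least $(h'/2)^m$ ways to choose one multiply crossed line in each window.

Descents in $\beta$ are shallower than $h'$. So each choice gives $m$ successive descending crossings, joined by ascending crossings of height at least $h'$. Given descending crossings of heights $d_1,\dots,d_m$ arise from at most $\prod\min(d_i,h')$ choices. This proves the claim.

It remains to sum weight times score over all alternating paths with $2m-1$ crossings, each having fewer than $K$ blocks. The function $\min(1,t/h')$ is subadditive. So we may mark one block in each crossing and charge the factor to that block. By (A1), each marked block contributes at most $Ch'^{-3/4}$.

At each turn, the blocks between the two neighbouring marks form a compatible pair of strings, when read away from the turn. Different turns use different blocks. Dropping all other avoidance conditions, each turn contributes at most
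$$x^{-1}\sum_{k,k'<K}q_{\min(k,k')}\le CKS(K).$$
The blocks outside the first and last marks contribute at most $K^2$.

By Lemma 5, $CKS(K)h'^{-3/4}\le C/\log r$. The remaining defects therefore weigh at most
$$r^C\,2^mK^2(C/\log r)^{2m-2}\le r^Ce^{-m}.$$
Summing both contributions over $h$ and the lattice directions gives at most $e^{-\log^4r}$ for large $r$. ∎
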